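# Distribution free testing for discrete distributions with many cells: the optimal error and the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khmaladze (2013) showed that, for a fixed number $m$ of cells, a unitary operator turns the components of Pearson's statistic into an asymptotically distribution free vector. We allow arbitrary $m$ and arbitrary probabilities $p_i$, and measure the error uniformly over all tests with a convex acceptance region. For every $m\ge5$ and every sample size $n$, the smallest error attainable by any transformation of the frequencies is, up to absolute constants,
$$\min\Big\{1,\ \sqrt m\,\Big(n\Big/\prod_{i=1}^m(1+np_i)\Big)^{1/m}\Big\}.$$
The unitary transformation fails unless $m=o(n^{1/2})$, whatever the probabilities. The same operator, applied to Anscombe's residuals, succeeds if and only if $\sum_i(np_i)^{-2}\to0$. This reaches $m=o(n^{2/3})$, also with estimated parameters, and no transformation can go further.

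*Key words:* components of chi-square statistics, unitary transformations, Anscombe residuals, convex sets, parametric families.

## 1. Introduction

How many cells can a discrete distribution have before a whole class of distribution free tests ceases to exist? The question is a practical one, because alternatives to the chi-square statistic are wanted mostly when the cells are many.

Let $\nu=(\nu_1,\dots,\nu_m)$ be the frequencies in a sample of size $n$ from probabilities $p_1,\dots,p_m>0$, where $m\ge2$. Put $\lambda_i=np_i$ and $q=(\sqrt{p_1},\dots,\sqrt{p_m})^\top$, and let $Y_n$ have coordinates
$$Y_{in}=(\nu_i-\lambda_i)/\sqrt{\lambda_i}.$$
For fixed $p$, this vector converges in distribution to $Y=\Pi X$, where $X$ is standard normal in $\mathbb R^m$ and $\Pi=I-qq^\top$. Fix a unit vector $r$ and let $U$ be the reflection that exchanges $q$ and $r$ (the identity if $q=r$). Khmaladze (2013) proved that
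$$Z_n=UY_n\ \xrightarrow{d}\ Z=X-\langle X,r\rangle r,$$
a limit free of $p$, and extended this to estimated parameters.

The method has since been carried over to empirical processes by Khmaladze (2016) and to smooth tests by Zhang and Algeri (2025). Algeri and Khmaladze (2024) use it for partial sums of Poisson counts when the number of cells is proportional to the sample size. Particular statistics can thus remain usable with very many cells. Our concern is the stronger promise of the original theorem, that the statistic may be chosen freely. We measure its accuracy by
$$\rho(V,V')=\sup_K|P(V\in K)-P(V'\in K)|,$$
where $K$ runs over convex Borel sets. This covers at once the Kolmogorov–Smirnov, omega-square and chi-square statistics, their weighted versions, and every other convex statistic. Applying an affine map to both vectors does not increase $\rho$.

What is known about $\rho(Z_n,Z)$ comes from the multivariate central limit theorem. For equal probabilities, Bentkus (2003) gives convergence when $m=o(n^{2/7})$. Fang and Koike (2024) and Cai, Yang and Zhang (2026) extend this to $m=o(n^{2/5})$. Recently Zhilova (2026) obtained the error bound $Cm/\sqrt n$, and her simplex example shows that this order is exact. So the range $m=o(n^{1/2})$ cannot be enlarged by choosing a different unitary operator.

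We show that nonlinear transformations do better, and find by exactly how much. An explicit one uses the residuals of Anscombe (1953), with the usual correction of the mean [see Pierce and Schafer (1986)]:
$$\tilde Y_{in}=\frac32\,\frac{\nu_i^{2/3}-\lambda_i^{2/3}}{\lambda_i^{1/6}}+\frac1{6\sqrt{\lambda_i}},\qquad \tilde Z_n=U\Pi\tilde Y_n. \tag{1}$$
The following special case of Theorems 2 and 3 shows what is gained.

**Proposition.** *Let $m\ge5$, and let all $p_i\ge a/m$ for a fixed $a>0$.*

(i) *The infimum of $\rho(T(\nu),Z)$ over all maps $T$ is of exact order $\min\{1,m^{3/2}n^{-1+1/m}\}$. This order is attained by a one-to-one map.*

(ii) *The map $\nu\mapsto\tilde Z_n$ is one-to-one, and $\rho(\tilde Z_n,Z)\to0$ if and only if $m=o(n^{2/3})$.*

Even for fixed $m$, therefore, the error drops from $n^{-1/2}$ to $n^{-1+1/m}$. All transformations in this paper are functions of the data alone, with no added randomization.

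The general theorems put no restriction on $p$. They involve three quantities:
$$\delta=\Big(\sum_i\lambda_i^{-1}\Big)^{1/2},\qquad \Delta=\sqrt m\,\Big(\frac n{\prod_i(1+\lambda_i)}\Big)^{1/m},\qquad \varepsilon=\Big(\sum_i\lambda_i^{-2}\Big)^{1/2}.$$
These govern, respectively, the unitary transformation (Section 2), the best transformation (Section 3), and the transformation (1) (Section 4). Section 5 treats estimated parameters. By Jensen's inequality,
$$\delta\ge\frac m{\sqrt n},\qquad \Delta\ge\frac{\sqrt m}{1+n/m},\qquad \varepsilon\ge\frac{m^{3/2}}n. \tag{2}$$

Below, $c$ and $C$ are positive absolute constants whose values may change, and $B_R$ is the closed centered ball of radius $R$ (empty if $R<0$). We use the perimeter bound of Nazarov (2003): if $G$ is normal with nonsingular covariance $\Sigma$, then for all convex $K$ and $t>0$,
$$P\{\operatorname{dist}(G,\partial K)\le t\}\le Ct\,(\operatorname{tr}\Sigma^{-2})^{1/4}. \tag{3}$$

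## 2. Where the unitary transformation stops

Each $Y_{in}$ has skewness of order $\lambda_i^{-1/2}$. A convex statistic can add these small effects up, and a rotation cannot hide them. To make this precise we first spread the frequencies by uniform noise, as in Carter (2002) and Ouimet (2021).

Let $\omega_1,\dots,\omega_{m-1}$ be uniform on $[-\frac12,\frac12]$, independent of each other and of $\nu$. Put $\omega_0=\omega_m=0$ and
$$W_i=Y_{in}+(\omega_i-\omega_{i-1})/\sqrt{\lambda_i}.$$
Then $W\perp q$ and $E\|W-Y_n\|^2\le\delta^2/6$.

**Lemma 1.** *The Kullback–Leibler divergence of the law of $W$ from that of $Y$ is at most $\delta^2$.*

*Proof.* On $q^\perp$ use the coordinates $\sum_{i\le k}(\lambda_i+\sqrt{\lambda_i}\,y_i)$, $k<m$. In these coordinates $W$ is an integer vector plus uniform noise on the unit cube. Its differential entropy is therefore the entropy of $\nu$,
$$H=-\log n!-\sum\lambda_i\log p_i+\sum E\log\nu_i!.$$
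The density of $Y$ is $(2\pi n)^{1/2}\prod(2\pi\lambda_i)^{-1/2}e^{-\|y\|^2/2}$. Hence the divergence equals
$$-H+\tfrac12\sum\log(2\pi\lambda_i)-\tfrac12\log(2\pi n)+\tfrac12E\|W\|^2.$$

The function $f(x)=\log\Gamma(x+1)$ has a positive fourth derivative, with $f''(x)\ge x^{-1}-\frac12x^{-2}$ and $|f'''(x)|\le x^{-2}$. Taylor's and Stirling's formulas give
$$E\log\nu_i!\ge\lambda_i\log\lambda_i-\lambda_i+\tfrac12\log(2\pi\lambda_i)+\frac{1-p_i}2-\frac5{12\lambda_i}.$$
Also $\log n!\le n\log n-n+\frac12\log(2\pi n)+\frac1{12n}$ and $E\|W\|^2\le m-1+\delta^2/6$. So the divergence is at most $\delta^2/2+1/(12n)\le\delta^2$. ∎

**Theorem 1.** *For all $n$, $m$ and $p$,*
$$c\min\{1,\delta\}\le\rho(Z_n,Z)\le15\,\delta.$$

Only the lower bound for general $p$ is new here. Zhilova (2026, Theorem 1.1) bounds the convex distance for a normalized sum of $n$ i.i.d. centered isotropic vectors by $15\sqrt{M_4/n}$, where $M_4$ is the fourth moment of their norm. In our case $M_4=\sum p_i(p_i^{-1}-1)^2\le n\delta^2$, which gives the upper bound. Her simplex example, like the proof below, combines a lattice argument with a convex test function.

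*Proof of the lower bound.* Write $\rho=\rho(Y_n,Y)=\rho(Z_n,Z)$ and $h=\max\lambda_i^{-1/2}$. By Chebyshev's inequality, $\nu_i$ has an atom of mass at least $c\min\{1,\lambda_i^{-1/2}\}$. Hyperplanes are convex, so
$$\rho\ge c\min\{1,h\}. \tag{4}$$

Suppose first that $\delta\le\delta_0$, a small absolute constant. Put $w_i=1/(\delta\sqrt{\lambda_i})$, so that $\sum w_i^2=1$. With $g(x)=x^2/2-\sin x$, define the convex function
$$F(y)=\sum w_i\{g(y_i)-Eg(Y_i)\}.$$
Expansion of the binomial characteristic function gives
$$-E\sin Y_{in}=e^{-(1-p_i)/2}\,\frac{(1-p_i)(1-2p_i)}{6\sqrt{\lambda_i}}+O(\lambda_i^{-1}).$$
The main term exceeds $1/(27\sqrt{\lambda_i})$ when $p_i\le1/4$, that is, for all but at most three cells. Since $Y_n$ and $Y$ have the same second moments and $\sum w_i/\lambda_i\le h$,
$$EF(Y_n)\ge\delta/27-Ch. \tag{5}$$
Moreover $E|F(W)-F(Y_n)|\le Ch$. Indeed, the linear term of the Taylor expansion has second moment at most $C\sum w_i^2/\lambda_i\le Ch^2$, and the remainder is at most $\sum w_i/\lambda_i$.

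Let $\chi(x)=\operatorname{sign}(x)(|x|-M)_+$. The variable $F(Y)$ is a centered Gaussian quadratic form of Hilbert–Schmidt norm at most $1/2$, plus a centered 1-Lipschitz function of $X$. It therefore has uniformly exponential tails. So there are absolute constants $M$ and $s_0$ such that $\zeta=\chi(F(Y))-E\chi(F(Y))$ satisfies
$$\log Ee^{s\zeta}\le s^2E\zeta^2e^{s_0|\zeta|}\le10^{-4}s^2,\qquad 0<s\le s_0.$$
Take $\delta_0\le s_0/100$ and $s=100\delta$. Lemma 1 and the variational inequality for the divergence give
$$E\chi(F(W))-E\chi(F(Y))\le(\delta^2+10^{-4}s^2)/s=\delta/50.$$

The function $F-\chi(F)$ takes values in $[-M,M]$ and has convex sublevel sets. Its means at $Y_n$ and $Y$ thus differ by at most $2M\rho$. As $\chi$ is 1-Lipschitz and $EF(Y)=0$, we obtain
$$EF(Y_n)\le2M\rho+Ch+\delta/50.$$
Together with (4) and (5), this gives $\delta\le C\rho$.

Now let $\delta>\delta_0$. If $h\ge\delta_0/2$, use (4). Otherwise pool the cells, two at a time. Pooling is linear, so it does not increase $\rho$. Each step lowers $\delta^2$ by less than $\delta_0^2/2$, and $\delta^2<\delta_0^2/2$ when two cells remain. At some stage $\delta_0^2/2<\delta^2\le\delta_0^2$, and the first case gives $\rho\ge c$. ∎

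## 3. The best possible transformation

A nonlinear transformation can remove skewness, but it cannot create new atoms. We show that the number of atoms is the only obstacle. In this section $G$ is standard normal in $\mathbb R^d$, and $\gamma$ is its law.

For fixed $d$, the exponent $2/(d+1)$ below is familiar from discrepancy theory. See Schmidt (1975) for the lower bound, and Kur, Dagan and Rakhlin (2019) for random samples. We need in addition the exact dependence on $d$. The first lemma combines Schmidt's idea of cutting empty caps from a ball with an estimate of convex hulls in the manner of Elekes (1986).

**Lemma 2.** *If a random vector $V$ lies with probability at least $7/8$ in a set $S$ of at most $N$ points, then*
$$\rho(V,G)\ge c\min\{1,\sqrt d\,N^{-2/(d+1)}\}.$$

*Proof.* Let $0<t\le1$ and $\mu=E\|G\|$. For $|R-\mu|\le3$, let $K_R$ be the convex hull of $B_{R-t}\cup(S\cap B_R)$. Note that $R\le4\sqrt d$.

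Suppose $x\in K_R$ and $\|x\|\ge R-t/2$. Write $x=\sum\alpha_jx_j$ as a convex combination of generating points. Those in $B_{R-t}$ carry total weight at most $1/2$, while
$$\sum\alpha_j\|x_j-x\|^2=\sum\alpha_j\|x_j\|^2-\|x\|^2\le Rt.$$
So some $x_j\in S\setminus B_{R-t}$ is within distance $\ell=(8t\sqrt d)^{1/2}$ of $x$. Hence $x$ belongs to
$$\Omega=\bigcup_{y\in S}\big\{x:\ \|x-y\|\le\ell,\ \big|\|x\|-\|y\|\big|\le t\big\}.$$

The part of any sphere inside a ball of radius $\ell$ has area at most the surface area of that ball. The unit ball has volume at most $(2\pi e/d)^{d/2}$. Therefore
$$\gamma(\Omega)\le2Nt\,d\,(e/d)^{d/2}\ell^{d-1}\le N(Ct/\sqrt d)^{(d+1)/2}.$$
This is at most $1/8$ for $t=\min\{1,c\sqrt d\,N^{-2/(d+1)}\}$.

Both $B_R$ and its subset $K_R$ are convex. Comparing the probabilities of their difference gives
$$2\rho(V,G)\ge P\{G\notin\Omega,\ R-t/2\le\|G\|\le R\}-P\{V\notin S,\ R-t<\|V\|\le R\}.$$
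Integrate over $R$. Since $\operatorname{Var}\|G\|\le1$, we have $|\|G\|-\mu|\le2$ with probability at least $3/4$. Thus $12\rho(V,G)\ge\frac t2(\frac34-\frac18)-\frac t8=\frac{3t}{16}$. ∎

For the converse we need a Gaussian version of the entropy bound of Bronshtein (1976), with the right dependence on $d$. It rests on the following theorem of Arya, da Fonseca and Mount (2024), which is related to the polytope approximation of Naszódi, Nazarov and Ryabogin (2020).

> Let $L\subset\mathbb R^d$ be a convex body with centroid $x_0$, and let $0<s\le1$. Then $L$ is covered by at most $C^ds^{-(d-1)/2}$ convex bodies $x_j+Q_j$ such that $Q_j=-Q_j$ and $x_j+2Q_j\subset(1+s)L-sx_0$.

The factor 2 may be replaced by 7. To see this, cover each $Q_j$ by $15^d$ translates of $Q_j/7$ with centers in $Q_j$.

Call a pair of Borel sets $K^-\subset K\subset K^+$ an *$\alpha$-bracket* for $K$ if $\gamma(K^+\setminus K^-)\le\alpha$.

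**Lemma 3.** *For $d\ge2$ and $0<\alpha\le1$, there is a family of at most $\exp\{(C\sqrt d/\alpha)^{(d-1)/2}\}$ pairs that contains an $\alpha$-bracket for every convex set.*

*Proof.* Let $R=5\sqrt d$. For convex bodies $K,L\subset B_R$, say that $L$ is a *$t$-cover* of $K$ if
$$K\subset L\subset(1+t)K-tz\quad\text{for some }z\in B_R.$$

We first show how to halve $t$. Apply the covering theorem to $L$ with $s=t/(1+t)$. Since $(1+s)(1+t)=1+2t$,
$$x_j+7Q_j\subset(1+2t)K-2tz',$$
where $z'\in B_R$ is a convex combination of $z$ and $x_0$. Suppose that $x_j+Q_j$ contains a point $y\in K$. For any $w\in x_j+Q_j$ we have $4w-3y\in x_j+7Q_j$, so
$$w=\tfrac34y+\tfrac14(4w-3y)\in(1+t/2)K-(t/2)z'.$$
Intersect $L$ with the convex hull of those $x_j+Q_j$ that meet $K$. The result is a $t/2$-cover of $K$. Given $L$ and $t$, it is determined by a set of indices, so it has at most $\exp\{C^d(1+1/t)^{(d-1)/2}\}$ possible values.

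Let $0<\eta\le1$. If $K$ contains a ball of radius $\eta$, then $B_R$ is a $t$-cover of $K$ for every $t\ge2R/\eta$. Start from the least such $t$ of the form $2^J\eta$, and halve it $J$ times. This produces an $\eta$-cover of $K$ from a fixed family, whose cardinality has logarithm at most
$$\sum_{j=1}^JC^d(1+2^{-j}/\eta)^{(d-1)/2}\le(C/\eta)^{(d-1)/2}.$$

Now let $K_0\subset B_{4\sqrt d}$ be nonempty and convex. Take such an $\eta$-cover $L$ of $\overline{K_0}+B_\eta$, with its point $z$. Choose $z'$ within distance 1 of $z$ from a fixed net of at most $(3R)^d$ points of $B_R$. Then
$$L'=(L+\eta z')/(1+\eta)\subset\overline{K_0}+B_{2\eta}.$$
Consequently $L''=\{x:x+B_{3\eta}\subset L'\}$ satisfies $L''\subset K_0\subset L$. Pinsker's inequality, applied to $G$ and $(G+\eta z')/(1+\eta)$, gives $\gamma(L)-\gamma(L')\le C\eta\sqrt d$. By (3), $\gamma(L')-\gamma(L'')\le C\eta d^{1/4}$. Taking $\eta=c\alpha/\sqrt d$ proves the lemma for subsets of $B_{4\sqrt d}$.

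Finally, let $S_0=B_{4\sqrt d}$ and $S_j=B_{2^{j+2}\sqrt d}\setminus B_{2^{j+1}\sqrt d}$ for $j\ge1$. On $S_j$, the density of $G$ is at most $4^{-j}$ times the density of $2^jG$. Given a convex $K$, bracket $K\cap B_{2^{j+2}\sqrt d}$ to accuracy $2^{j-1}\alpha$ under the law of $2^jG$, and intersect the bracket with $S_j$. When $2^{j-1}\alpha\ge1$, use the pair $(\varnothing,S_j)$. The union over $j$ is an $\alpha$-bracket for $K$, and the logarithms of the cardinalities are bounded by a geometric series. ∎

**Lemma 4.** *Let $d\ge4$. Let $\xi$ take finitely many values $k$, with probabilities $0<\mu_k\le1/N$, and let it be coupled with $G$ in any way. Draw points $T(k)$ independently from the conditional laws of $G$ given $\xi=k$. Then $T$ is almost surely one-to-one. With probability at least $2/3$, the resulting map satisfies*
$$\rho(T(\xi),G)\le C\sqrt d\,N^{-2/(d+1)}.$$

*Proof.* The conditional laws have densities, so the points are almost surely distinct. The signed measure $\sigma=\sum\mu_k\delta_{T(k)}-\gamma$, where $\delta_x$ is the unit mass at $x$, has mean zero.

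For convex $K$, let $K_j^\pm$ be its $2^{-j}$-bracket from Lemma 3, with $K_0^-=\varnothing$ and $K_0^+=\mathbb R^d$. Let $H_j=(C_0\sqrt d\,2^j)^{(d-1)/2}$, with $C_0\ge1$, be the bound on the logarithm of the number of brackets. For any $J$,
$$|\sigma(K)|\le2^{-J}+\max_\pm\sum_{j=1}^J|\sigma(K_j^\pm)-\sigma(K_{j-1}^\pm)|.$$
Each difference is a sum of independent centered terms bounded by $2/N$, with total variance at most $3\cdot2^{-j}/N$. There are at most $2e^{2H_j}$ differences at level $j$. By Bernstein's inequality, $\sup_K|\sigma(K)|$ is bounded by a random variable with mean at most
$$2^{-J}+C\sum_{j=1}^J\Big(\sqrt{2^{-j}H_j/N}+H_j/N\Big). \tag{6}$$

Put $\beta=C_0\sqrt d\,N^{-2/(d+1)}$. We may assume $\beta<1/2$, and take the largest $J$ with $2^{-J}\ge\beta$. Then $H_J/N\le2^{-J}$. Because $d\ge4$, the terms of the sum in (6) grow geometrically, with ratio at least $2^{1/4}$. So (6) is at most $C\beta$, and Markov's inequality completes the proof. ∎

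**Theorem 2.** (i) *For all $n$, $m$, $p$ and every map $T$,*
$$\rho(T(\nu),Z)\ge c\min\{1,\Delta\}.$$
(ii) *For all $n$, $m\ge5$ and $p$, there is a one-to-one map $T$ such that*
$$\rho(T(\nu),Z)\le C\Delta\qquad\text{and}\qquad E\|T(\nu)-Z_n\|^2\le C\sum_i\frac1{1+\lambda_i}.$$

*Proof.* Identify $r^\perp$ with $\mathbb R^d$, $d=m-1$, so that $Z$ becomes $G$. In (i) we may first project $T(\nu)$ onto $r^\perp$. Let $p_m$ be the largest probability, and put $N_0=\prod_{i<m}(1+\lambda_i)^{1/2}$. Since $n/m\le1+\lambda_m\le2n$, the quantity $\sqrt d\,N_0^{-2/(d+1)}$ lies between $c\Delta$ and $C\Delta$.

(i) With probability at least $7/8$ we have $\sum_{i<m}Y_{in}^2\le8d$. The number of values of $\nu$ with this property is at most
$$e^{8d}\prod_{i<m}\sum_{k\in\mathbb Z}e^{-(k-\lambda_i)^2/\lambda_i}\le e^{8d}\prod_{i<m}(1+\sqrt{\pi\lambda_i})\le C^mN_0. \tag{7}$$
Apply Lemma 2.

(ii) The vector $\nu$ is distributed as independent Poisson variables with means $\lambda_i$, conditioned on their sum being $n$. The atoms of these variables are at most $C(1+\lambda_i)^{-1/2}$, and the condition has probability at least $c/\sqrt n$. Hence every atom of $\nu$ is at most $C^m/N_0$. For any coupling of $\nu$ with $Z$, Lemma 4 now gives the first inequality with probability at least $2/3$.

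It remains to choose the coupling. By Talagrand (1996), the squared quadratic transport distance to the standard normal law is at most twice the divergence. Lemma 1 therefore gives a coupling with $E\|Y_n-Y\|^2\le4\delta^2$. [A bound of this order also follows from Fang et al. (2026).]

If $l<m$ cells have $\lambda_i<1$, first pool them with one of the other cells. This amounts to an orthogonal projection whose kernel is an $l$-dimensional subspace of $q^\perp$. Couple the projections as above, and take the rest of $Y$ independent, at additional cost $2l$. If $l=m$, take $Y$ independent of $Y_n$. In every case, with $Z=UY$,
$$E\|Z_n-Z\|^2\le C\sum(1+\lambda_i)^{-1}.$$
The left side is the average of $E\|T(\nu)-Z_n\|^2$ over the choice of $T$. So the second inequality also holds with probability at least $2/3$, and some one-to-one $T$ satisfies both. ∎

The second inequality says that the optimal vector can be taken as a small correction of $Z_n$. In mean square, the correction is no larger in order than a change of each frequency by one unit.

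**Corollary.** *Let $m\ge5$ and $p$ depend on $n$. Transformations with $\rho(T_n(\nu),Z)\to0$ exist if and only if $\Delta\to0$. By (2), this requires $m=o(n^{2/3})$.*

## 4. An explicit transformation

From now on $n\to\infty$, and $m$ and $p$ may depend on $n$. The power $2/3$ in (1) removes the skewness, so the difficulty is discreteness. Smoothing it away takes noise of length about $\delta$, which may now tend to infinity. However, a point outside a convex set can enter it only by crossing one supporting hyperplane. What matters is thus the size of the noise in a single direction.

Put $b_i^2=\lambda_i^{-1}+m/n+n^{-1/2}$. If $\varepsilon\to0$, then by (2),
$$\sum b_i^4\le3(\varepsilon^2+m^3/n^2+m/n)\to0.$$
Call a random vector $\xi$ *small given* a $\sigma$-field $\mathcal F$ if
$$E[\langle u,\xi\rangle^2\mid\mathcal F]\le O_P(1)\sum b_i^2u_i^2,$$
with the same factor $O_P(1)$ for all $u\in\mathbb R^m$.

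Fix linear maps $A=A_n$. Write $V\rightsquigarrow V'$ if the total variation distance between $A(V+\xi)$ and $AV'$ tends to zero, for some $\xi$ that is small given a $\sigma$-field with respect to which $V$ is measurable.

**Lemma 5.** *Suppose that $\varepsilon\to0$, $V\rightsquigarrow V'$ and $V'\rightsquigarrow V$. If $\rho(AV,AX)\to0$, then $\rho(AV',AX)\to0$.*

*Proof.* Choose $M_n\to\infty$ with $M_n^4\sum b_i^4\to0$, and let $B=\{x:\sum x_i^2/b_i^2<M_n^2\}$. Let $K$ be the preimage under $A$ of a nonempty convex set.

If $V\notin K+B$, projection onto $\overline K$ in the norm defining $B$ gives a vector $u=u(V)$ such that $\sum b_i^2u_i^2=1$ and $\langle u,x-V\rangle\ge M_n$ for all $x\in K$. The conditional Chebyshev inequality then gives, uniformly in $K$,
$$P(V'\in K)\le P(V\in K+B)+o(1).$$
Exchange $V$ and $V'$, and apply this to $K_*=\{x:x+B\subset K\}$. We get $P(V\in K_*)\le P(V'\in K)+o(1)$.

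Both $K_*$ and $K+B$ are preimages under $A$ of convex sets, so $V$ may be replaced by $X$ in these two bounds. Finally, (3) applied to the vector $(X_i/b_i)$ gives
$$P\{X\in(K+B)\setminus K_*\}\le CM_n\Big(\sum b_i^4\Big)^{1/4}\to0.\qquad∎$$

**Theorem 3.** *The map $\nu\mapsto\tilde Z_n$ is one-to-one, and $\rho(\tilde Z_n,Z)\to0$ if and only if $\varepsilon\to0$.*

*Proof.* If $\nu$ and $\nu'$ have the same image, their residuals differ by a multiple of $q$. Each residual is strictly increasing in its frequency, so all $\nu_i-\nu_i'$ have the same sign. Their sum is zero, so $\nu=\nu'$.

Fix a smooth function $\phi$ on $\mathbb R$ that equals $\frac32\{(1+x)^{2/3}-1\}$ for $|x|\le\frac12$, with $\frac12\le\phi'\le2$ and with $\phi''$, $\phi'''$ bounded. Put
$$a_i(w)=\sqrt{\lambda_i}\,\phi\Big(\frac{w-\lambda_i}{\lambda_i}\Big)+\frac1{6\sqrt{\lambda_i}},$$
and let $a$ act on vectors coordinatewise. Then $a_i'\le2\lambda_i^{-1/2}$ and $|a_i''|\le C\lambda_i^{-3/2}$. With $y=(w-\lambda_i)/\sqrt{\lambda_i}$,
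$$a_i(w)=y-\frac{y^2-1}{6\sqrt{\lambda_i}}+O(|y|^3/\lambda_i). \tag{8}$$

Assume first that $\varepsilon\to0$. By fourth moments, $\max|\nu_i/\lambda_i-1|\le\frac12$ with probability $1-O(\varepsilon^2)$. We may therefore replace $\tilde Y_n$ by $a(\nu)$.

*Step 1: Poisson frequencies.* Let $\nu_i^*$ be independent Poisson variables with means $\lambda_i$. We show that $\rho(a(\nu^*),X)\to0$.

Put $W^*=a^{-1}(X)$. Let $\omega$ and $\omega'$ be uniform on $[-\frac12,\frac12]^m$, independent of each other and of everything else. Write $[\cdot]$ for rounding to the nearest integer. We claim that the total variation distance tends to zero within each of the pairs
$$(\nu^*+\omega+\omega',\ W^*)\qquad\text{and}\qquad([W^*+\omega],\ \nu^*). \tag{9}$$

Consider one coordinate and drop its index. Let $f_0$ be the Poisson probability function and $f_1$ the density of $W^*$. For $|y|\le2\lambda^{1/8}$, both equal $f(w)\{1+O((1+y^4)/\lambda)\}$, where
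$$f(w)=\frac1{\sqrt{2\pi\lambda}}\exp\Big(-\frac{y^2}2+\frac{y^3-3y}{6\sqrt\lambda}\Big).$$
For $f_0$, at integer $w$, this is Stirling's formula. For $f_1$ it follows from (8) and $\log\phi'(x)=-x/3+O(x^2)$.

In the same zone, $f'/f=O(1)$ and $f''/f=O((1+y^2)/\lambda)$. Hence, for $|y|\le\lambda^{1/8}$, the expansion is unchanged by averaging over a centered shift of $w$ bounded by 1. The density of $\nu^*+\omega+\omega'$ at $w$ is $Ef_0([w+\omega])$, and $P([W^*+\omega]=k)=Ef_1(k+\omega+\omega')$. Both are averages of this kind.

Under all four laws, $y$ has a bounded sixteenth moment, so $|y|>\lambda^{1/8}$ has probability $O(\lambda^{-2})$. The squared Hellinger distances in one coordinate are therefore $O(\lambda^{-2})$. They are subadditive over independent coordinates, with sum $O(\varepsilon^2)$. This proves the claim about (9).

Now take $\xi=a([W^*+\omega])-a(W^*)$ given $W^*$, or $\xi=a(\nu^*+\omega+\omega')-a(\nu^*)$ given $\nu^*$. In both cases the coordinates are conditionally independent, with variances $O(\lambda_i^{-1})$ and means $O(\lambda_i^{-3/2})$. Since
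$$\Big(\sum|u_i|\lambda_i^{-3/2}\Big)^2\le\varepsilon^2\sum u_i^2/\lambda_i,$$
both vectors are small. Thus $X\rightsquigarrow a(\nu^*)\rightsquigarrow X$ with $A=I$, and Lemma 5 applies.

*Step 2: fixed sample size.* Let $\nu^{(j)}$ be the frequencies among the first $j$ terms of an infinite sample. Let $J$ be an independent Poisson variable with mean $n$, so that $\nu=\nu^{(n)}$ and $\nu^*=\nu^{(J)}$. Let $(j,k)$ be either $(n,J)$ or $(J,n)$, and condition on $\mathcal F=\sigma(J,\nu^{(j)})$. Put
$$D=\nu^{(k)}-\nu^{(j)},\qquad \zeta=a(\nu^{(k)})-a(\nu^{(j)}),\qquad \tau=\frac{|J-n|}{\sqrt n},\qquad y_i=\frac{\nu_i^{(j)}-\lambda_i}{\sqrt{\lambda_i}}.$$
Note that $\tau=O_P(1)$ and $\|y\|=O_P(\sqrt m)$.

If $k\ge j$, then $D$ is multinomial with proportions $p_i'=p_i$. If $k<j$, then $-D$ is multivariate hypergeometric with proportions $p_i'=\nu_i^{(j)}/j$. With probability tending to one, $j\ge n/2$ and all $|y_i|\le\sqrt{\lambda_i}/2$. On this event,
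$$p_i'\le3p_i\qquad\text{and}\qquad p_i'=\beta p_i\{1+O(|y_i|/\sqrt{\lambda_i})\},$$
where $\beta$ is $1$ or $n/j$.

Under both laws, increasing functions of different coordinates have nonpositive covariance [Joag-Dev and Proschan (1983)]. Splitting $u$ into its positive and negative parts, we obtain
$$\operatorname{Var}(\langle u,\zeta\rangle\mid\mathcal F)\le2\sum u_i^2\,\frac4{\lambda_i}\,|k-j|\,p_i'\le24\,\tau n^{-1/2}\|u\|^2.$$
For the means, Taylor's formula gives
$$E[\zeta_i\mid\mathcal F]=a_i'(\nu_i^{(j)})(k-j)p_i'+O\big(\lambda_i^{-3/2}E[D_i^2\mid\mathcal F]\big)=\frac{\beta(k-j)}{\sqrt n}\,q_i+O\Big(\frac{\tau|y_i|+\tau+\tau^2}{\sqrt n}\Big).$$
So $\xi=\zeta-\beta(k-j)q/\sqrt n$ has conditional mean of length $O_P(\sqrt{m/n})$, and it is small given $\mathcal F$. Also $\Pi\xi=\Pi\zeta$. Therefore $a(\nu)\rightsquigarrow a(\nu^*)\rightsquigarrow a(\nu)$ with $A=\Pi$. Step 1 and Lemma 5 give $\rho(\Pi a(\nu),Y)\to0$, which proves sufficiency.

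*Step 3: necessity.* Suppose that $\rho(\Pi\tilde Y_n,Y)\to0$. We pass to subsequences freely.

Let $\lambda_1$ be the smallest and $\lambda_m$ the largest expected count. The variable $\tilde Y_{1n}-(q_1/q_m)\tilde Y_{mn}$ is a linear function of $\Pi\tilde Y_n$, and its Gaussian counterpart has variance at least 1. Suppose $\lambda_1$ stays bounded. If $\lambda_m$ does too, this variable has an atom of mass bounded away from zero. If $\lambda_m\to\infty$, it equals $\tilde Y_{1n}+o_P(1)$, and $\tilde Y_{1n}$ has such an atom. Both cases contradict the assumption, so $\min\lambda_i\to\infty$.

Now suppose $\varepsilon\not\to0$. Then there are sets of cells $\mathcal I$ and a fixed $v>0$ with $v\le\sum_{\mathcal I}\lambda_i^{-2}\le2v$. Restrict all vectors and sums to $\mathcal I$. Let $q'$ be the normalized restriction of $q$, and let $V$ and $G$ be the projections of $a(\nu)$ and $X$ parallel to $q'$.

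Since $\sum\lambda_i^{-3}\to0$, sixth moments show that $a(\nu)=\tilde Y_n$ on $\mathcal I$ with probability tending to one. Hence $\rho(V,G)\to0$. The variable $\langle q',a(\nu)\rangle$ has bounded mean by (8), and bounded variance by the negative covariances. So $\|V-a(\nu)\|$ and $\|G-X\|$ are $O_P(1)$.

Define
$$F_0(y)=\sum y_i^2/\lambda_i,\qquad F_1(y)=c_1\sum\lambda_i^{-2}\sin^2\{\pi a_i^{-1}(y_i)\}.$$
For a small absolute $c_1>0$, both $F_0$ and $F_0+F_1$ are convex. The Lipschitz constant of $F_1$ is at most $C(\sum\lambda_i^{-3})^{1/2}\to0$, and $F_1(a(\nu))=0$. So $F_1(V)=o_P(1)$.

By the one-coordinate estimate in Step 1, the fractional part of $a_i^{-1}(X_i)$ is asymptotically uniform. Also $\operatorname{Var}F_1(X)\to0$. Thus $F_1(G)\ge2\eta$ with probability tending to one, where $\eta=c_1v/8$. Uniformly in $t$,
$$P\{F_0(G)\le t\}\le P\{(F_0+F_1)(V)\le t+\eta\}+o(1)\le P\{F_0(G)\le t-\eta\}+o(1).$$
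So $F_0(G)$ falls in every interval of length $\eta$ with uniformly vanishing probability. This is impossible, because its variance is at most $4v$. ∎

## 5. Estimated parameters

Let $p=p(\theta)$, with $\theta\in\mathbb R^\kappa$ and $m\ge\kappa+2$. The dimension $\kappa$ is fixed, but the family and the true value $\theta_0$ may depend on $n$. Assume that the derivative $\dot q(\theta)$ of $q(\theta)$ has rank $\kappa$.

Following Khmaladze (2013), let $\hat U(\theta)$ be a unitary operator that maps the span of $q(\theta)$ and the columns of $\dot q(\theta)$ onto a standard subspace of dimension $\kappa+1$. Let $\hat\Pi$ be the orthogonal projection parallel to that subspace. Put $A(\theta)=\hat\Pi\hat U(\theta)$ and $\hat Z=\hat\Pi X$. The law of $\hat Z$ does not involve the family.

Write $Y_n(\theta)$ and $\tilde Y_n(\theta)$ for the residuals computed from $p(\theta)$. We assume the following, with $M$ independent of $n$ and for $\|\theta-\theta_0\|\le1/M$:

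- (a) the estimator satisfies $\sqrt n(\hat\theta-\theta_0)=O_P(1)$;
- (b) $\|\dot q(\theta_0)\|\le M$ and $\|q(\theta)-q(\theta_0)-\dot q(\theta_0)(\theta-\theta_0)\|\le M\|\theta-\theta_0\|^2$;
- (c) $\|A(\theta)-A(\theta_0)\|\le M\|\theta-\theta_0\|$ in operator norm.

For Khmaladze's product of reflections, (c) holds when $q$ and the orthonormalized scores are uniformly Lipschitz in $\theta$ and the denominators of the reflections stay away from zero. The estimator need not be efficient.

**Theorem 4.** *Assume* (a)–(c), *and compute $\delta$ and $\varepsilon$ at $\theta_0$.*

(i) *If $\varepsilon\to0$, then $\rho(A(\hat\theta)\tilde Y_n(\hat\theta),\hat Z)\to0$.*

(ii) *If $\delta\to0$, then also $\rho(A(\hat\theta)Y_n(\hat\theta),\hat Z)\to0$.*

(iii) *Unless $m=o(n^{2/3})$, no maps $T_n$ satisfy $\rho(T_n(\nu),\hat Z)\to0$.*

*Proof.* Put $A_0=A(\theta_0)$ and $t=\sqrt n\{q(\hat\theta)-q(\theta_0)\}$. By (a) and (b),
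$$t=\dot q(\theta_0)\sqrt n(\hat\theta-\theta_0)+t',\qquad\|t'\|=O_P(n^{-1/2}).$$
Hence $|t_i|\le O_P(1)v_i$ uniformly in $i$, where the numbers $v_i=\|\dot q_i(\theta_0)\|+n^{-1/2}$ are nonrandom and $\sum v_i^2=O(1)$.

As a function of $s=\sqrt{np_i(\theta)}$, the residual (1) has derivative
$$-2-\tfrac12\{(\nu_i/s^2)^{2/3}-1\}-\frac1{6s^2}.$$
Use $|x^{2/3}-1|\le|x-1|$ and $\min\lambda_i\to\infty$. For $|s-\sqrt{\lambda_i}|\le|t_i|$, the derivative is $-2+O_P(1)(1+|Y_{in}|)/\sqrt{\lambda_i}$, uniformly in $i$. Therefore
$$\tilde Y_n(\hat\theta)=\tilde Y_n(\theta_0)-2t+e,\qquad\sum\lambda_ie_i^2\le O_P(1)\sum v_i^2(1+|Y_{in}|)^2=O_P(1). \tag{10}$$

Since $A_0\dot q(\theta_0)=0$ and $A_0A_0^\top=\hat\Pi$, we have $A(\hat\theta)\tilde Y_n(\hat\theta)=A_0\{\tilde Y_n(\theta_0)+\xi\}$, where
$$\xi=e-2t'+A_0^\top\{A(\hat\theta)-A_0\}\tilde Y_n(\hat\theta).$$
Because $\|\tilde Y_n(\hat\theta)\|=O_P(\sqrt m)$, the last two terms have length $O_P(\sqrt{m/n})$. So $\sum\xi_i^2/b_i^2=O_P(1)$. By the Cauchy–Schwarz inequality, both $\xi$ and $-\xi$ are small given the sample. As $A_0=A_0\Pi$, Theorem 3 gives $\rho(A_0\tilde Y_n(\theta_0),A_0X)\to0$. The vector $A_0X$ has the law of $\hat Z$, so Lemma 5 proves (i).

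Pearson's residual has derivative $-2-(\nu_i/s^2-1)$, and $\varepsilon\le\delta^2$. The same argument, with Theorem 1 in place of Theorem 3, proves (ii).

For (iii), apply Lemma 2 with $d=m-1-\kappa$. By (7) we may take $N=\{C(1+n/m)\}^{m/2}$. Along a subsequence on which $m/n^{2/3}$ stays away from zero, $1+n/m=O(\sqrt m)$. Then $\sqrt d\,N^{-2/(d+1)}$ also stays away from zero. ∎

**Remark.** The transformation (1) preserves local power. Let $\varepsilon\to0$, and suppose the sample comes from $p'$, where $t=\sqrt n(\sqrt{p'}-q)$ has bounded length. As in (10), $\tilde Y_n(p)=\tilde Y_n(p')+2t+e$. Take a rotation $O$ with $O\sqrt{p'}=q$ and $\|O-I\|\le\|t\|/\sqrt n$, and repeat the proof with $A_0=U\Pi O$. This gives $\rho(\tilde Z_n,\,Z+2U\Pi t)\to0$. The shift is the one that $Z_n$ has for fixed $m$.

## 6. On power laws and on what remains open

Let $p_i$ be proportional to $i^{-\alpha}$, $i\le m$, with fixed $\alpha>1$. Then $\delta^2$ is of order $m^{\alpha+1}/n$, and $\varepsilon$ is of order $m^{\alpha+1/2}/n$. So $Z_n$ is asymptotically distribution free, in the sense of $\rho$, exactly when $m=o(n^{1/(\alpha+1)})$. For $\tilde Z_n$ the exact range is $m=o(n^{1/(\alpha+1/2)})$.

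Moreover $1+\lambda_i\le(1+nm^{-\alpha})(m/i)^\alpha$, which gives $\Delta\ge e^{-\alpha}\sqrt m/(1+nm^{-\alpha})$. By Theorem 2, the transformation (1) again covers the whole range in which any transformation can work. For arbitrary $p$ this need not be so: one cell with a bounded expected count prevents $\varepsilon\to0$, but may leave $\Delta\to0$.

Two questions are left unsettled. We have not proved the upper bound of Theorem 2 for $m\le4$, where the terms in (6) no longer grow geometrically. Also, the transformation that attains the optimal error comes from an existence argument. For the explicit transformation (1) we have found the exact range of validity, but not the exact rate.
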